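\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{question*}{Question}

\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}

\title{Countably many $K$-trivial curves by a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lesieutre and Ottem showed that the anticanonical divisor of the blow-up of
$\PP^3$ at eight very general points is nef and has degree zero on a countably
infinite set of curves. We give a short and self-contained proof, in which a
count of linear equations on a quadric surface takes the place of Cremona
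transformations. The curves we construct all lie on one numerical ray, so the
proof also answers a question from their paper.
\end{abstract}

\maketitle

\section{Introduction}

A nef line bundle on a smooth complex projective surface which has degree zero
on infinitely many curves must have degree zero on uncountably many. Totaro
\cite{totaro} raised the corresponding problem in arbitrary dimension:

\begin{question*}
Can the curves of degree zero for a nef line bundle on a normal complex
projective variety form a countably infinite set?
\end{question*}

Lesieutre and Ottem \cite{LO} showed that they can, by blowing up eight very
general points of $\PP^3$. The purpose of this note is to give a simpler proof
of their theorem.

\begin{theorem}[Lesieutre--Ottem]\label{main}
There is a smooth projective rational threefold $X$ such that $-K_X$ is nef and
the curves $C\subset X$ with $-K_X\cdot C=0$ form a countably infinite set.
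\end{theorem}

We use the same threefold, but different curves. The eight points lie on an
elliptic quartic curve $B$, whose strict transform we call $B'$. For each
$n\ge 1$ we look for a curve of bidegree $(2n+1,2n-1)$ on a quadric containing
$B$, with multiplicity $n$ at all eight points. This is a system of $4n(n+1)$
homogeneous linear equations in $4n(n+1)$ unknowns. For a suitable quadric, the
group law on $B$ makes one equation redundant, and so there is a nonzero
solution. A few more lines identify the resulting curves:

\begin{proposition}\label{multiples}
For every $n\ge1$ there is a smooth rational curve $C_n\subset X$ which is
numerically equivalent to $nB'$. The union of the $C_n$ is Zariski dense in $X$.
\end{proposition}

This gives a positive answer to the question in \cite[\S5.2]{LO}, which we have
not found answered elsewhere:

\begin{corollary}\label{ray}
The irreducible curves on $X$ whose numerical class is proportional to that of
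$B'$ form a countably infinite set.
\end{corollary}

In \cite{LO}, infinitely many curves are obtained by applying a sequence of
Cremona transformations to a line. One must know that the successive transforms
avoid the indeterminacy loci, for which \cite{LO} appeals to Laface and Ugaglia
\cite{LU}, and that their degrees are unbounded, which comes from the Jordan
form of a $9\times9$ matrix (see \cite[\S5.2]{DM} for another proof of the
degree growth). All of this is replaced here by Lemma~\ref{count}. For
countability we follow \cite{LO} in placing each curve on a quadric and
restricting its class to $B$. We then finish with the Cauchy--Schwarz
inequality, and need neither the Hodge index theorem, nor a resolution of the
singular quadrics, nor a finiteness theorem for $(-2)$-curves.

The closest precedent for our construction is due to Koll\'ar
\cite[\S1]{kollar}, and was developed by Brugall\'e and Georgieva \cite{BG}.
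Koll\'ar studies curves of degree $d$ through $2d$ points of $B$, and locates
the quadrics containing them by solving an equation in $\Pic(B)$. The classical
Lemma~\ref{rulings}, the independence condition \eqref{indep}, and the case
$n=1$ of our construction (rational quartics through eight points) all appear
there. Lemma~\ref{count} is also an instance of a principle familiar from the
theory of anticanonical surfaces, where it is derived from Riemann--Roch: a
class of square $-2$ which is trivial on the anticanonical curve is effective up
to sign (compare \cite{looijenga,GHK}). The proofs below do not rely on any of
these papers.

\section{The threefold and its quadrics}

We work over the complex numbers, and curves are reduced and irreducible. Let
$B\subset\PP^3$ be a smooth complete intersection of two quadrics. It has degree
$4$ and genus $1$, and lies in no plane. We write $\Pic(B)$ additively, with $h$
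the hyperplane class. Recall that distinct points of $B$ have distinct classes,
and that multiplication by a nonzero integer on $\Pic^0(B)$ is surjective with
finite kernel. Choose $p_1,\ldots,p_8\in B$ so that
\begin{equation}\label{indep}
h,p_1,\ldots,p_8\ \text{ are linearly independent over $\ZZ$ in $\Pic(B)$.}
\end{equation}
This can be done one point at a time, as each step excludes only countably many
points of $B$.

Let $\pi:X\to\PP^3$ be the blow-up of these points, with exceptional divisors
$E_i$, and let $H$ be the pullback of a plane. Then $X$ is smooth, projective
and rational, and
\[
-K_X=2D,\qquad\text{where } D=2H-E_1-\cdots-E_8.
\]
Any two quadrics of the pencil defining $B$ are smooth along $B$ and meet
transversally there. Their strict transforms, which belong to $|D|$, therefore
meet exactly in the strict transform $B'\cong B$, again transversally. We call
the strict transforms of the quadrics in the pencil the \emph{fibers}. Thus each
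point outside $B'$ lies on exactly one fiber, and $D|_S\sim B'$ on every fiber
$S$.

\begin{lemma}\label{nef}
The divisor $D$ is nef. A curve $C\ne B'$ with $D\cdot C=0$ lies on a unique
fiber and is disjoint from $B'$.
\end{lemma}

\begin{proof}
We have $D\cdot B'=8-8=0$. Given a curve $C\ne B'$, let $S$ be the fiber through
a point of $C\smallsetminus B'$. No other fiber contains $C$, so $D\cdot C\ge0$.
If equality holds, then $C$ misses all the other fibers, and so
$C\subset S\smallsetminus B'$.
\end{proof}

Since $B$ lies in no plane, a quadric $Q$ in the pencil is either smooth, with
two rulings, or a cone over a smooth conic, with one. In both cases its divisor
class group is generated by lines $\ell,\ell'$ whose sum is a plane section: we
take one line from each ruling if $Q$ is smooth, and $\ell=\ell'$ if $Q$ is a
cone. As $Q$ is smooth along $B$, divisor classes on $Q$ can be restricted to
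$B$. A line of $Q$ restricts to a divisor of degree $2$, because $B$ is cut out
on $Q$ by a quadric.

\begin{lemma}\label{rulings}
Each class $A\in\Pic(B)$ of degree $2$ is cut out by a ruling of exactly one
quadric $Q_A$ in the pencil.
\end{lemma}

\begin{proof}
Write $A=x+y$ with $x\ne y$, and let $\lambda$ be the line through $x$ and $y$.
The quadric of the pencil through a point of $\lambda\smallsetminus B$ has three
points in common with $\lambda$. It therefore contains $\lambda$, it is the only
one which does, and on it $\lambda|_B=x+y$. Conversely, suppose that a ruling of
$Q$ cuts out $A$. Its line through $x$ cuts out a divisor $x+y'\sim x+y$. Hence
$y'=y$, and $Q$ contains $\lambda$.
\end{proof}

Let $S_A$ be the fiber corresponding to $Q_A$; every fiber is of this form. It
is the blow-up of $Q_A$ at the eight smooth points $p_i$, so $\Cl(S_A)$ is
generated by the pullbacks of $\ell,\ell'$ and the exceptional curves
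$e_i=E_i\cap S_A$. With the rulings suitably ordered, restriction to $B'\cong B$
is given by
\begin{equation}\label{restrict}
\ell\mapsto A,\qquad \ell'\mapsto h-A,\qquad e_i\mapsto p_i .
\end{equation}
In particular $\ell-\ell'\mapsto 2A-h$. So the fiber determines $2A-h$ up to
sign, and \emph{$S_A$ is smooth whenever $2A-h\ne0$}.

\begin{lemma}\label{countable}
Only countably many curves $C\subset X$ satisfy $D\cdot C=0$.
\end{lemma}

\begin{proof}
Let $C\ne B'$ be such a curve. By Lemma~\ref{nef} it lies on some $S_A$ and
misses $B'$. Write $C\sim a\ell+b\ell'-\sum m_ie_i$. The curves $e_i$ meet $B'$,
so $C$ is not one of them, and $a+b=H\cdot C>0$. Restricting to $B'$ gives
$aA+b(h-A)=\sum m_ip_i$, and hence
\begin{equation}\label{relation}
(a-b)(2A-h)=2\sum m_ip_i-(a+b)h .
\end{equation}
The right side is nonzero by \eqref{indep}. Thus $a\ne b$, and $S_A$ is smooth.
Taking degrees in \eqref{relation} gives $\sum m_i=2(a+b)$, so by
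Cauchy--Schwarz the self-intersection of $C$ on $S_A$ is
\[
C^2=2ab-\sum m_i^2\ \le\ 2ab-\tfrac12(a+b)^2=-\tfrac12(a-b)^2<0 .
\]
Therefore $C$ is the only curve in its class on $S_A$. Moreover, since $a\ne b$,
equation \eqref{relation} has only finitely many solutions $A$. So each tuple
$(a,b,m_1,\ldots,m_8)\in\ZZ^{10}$ accounts for only finitely many curves.
\end{proof}

\section{A dimension count}

For each $n\ge1$, use the divisibility of $\Pic^0(B)$ to choose a class $A_n$ of
degree $2$ with
\begin{equation}\label{An}
2A_n-h=n\,(p_1+\cdots+p_8-2h),
\end{equation}
and put $S_n=S_{A_n}$. The class in parentheses has infinite order by
\eqref{indep}. By the observation following \eqref{restrict}, the fibers $S_n$
are smooth and pairwise distinct.

\begin{lemma}\label{count}
The class $M=(2n+1)\ell+(2n-1)\ell'-n(e_1+\cdots+e_8)$ on $S_n$ is effective,
and its restriction to $B'$ is trivial.
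\end{lemma}

\begin{proof}
The restriction is $(2A_n-h)+2nh-n\sum p_i$, which is zero by \eqref{An}.

The space $V=H^0(S_n,M+e_8)$ consists of the forms of bidegree $(2n+1,2n-1)$ on
$\PP^1\times\PP^1$ which vanish to order at least $n$ at $p_1,\ldots,p_7$ and at
least $n-1$ at $p_8$. Hence
\[
\dim V\ \ge\ (2n+2)(2n)-7\binom{n+1}{2}-\binom n2\ =\ n .
\]
On $B'$, the class $M+e_8$ restricts to $\cO_B(p_8)$, all of whose sections
vanish at $p_8$ because $B$ has genus $1$. So every element of $V$ vanishes at
the point $B'\cap e_8$. On $e_8\cong\PP^1$, the class $M+e_8$ has degree $n-1$,
and its sections vanishing at a given point form a space of dimension $n-1$.
Thus some nonzero element of $V$ vanishes identically on $e_8$, and it gives a
nonzero section of $M$.
\end{proof}

\section{Proof of Theorem 1}

In view of Lemmas \ref{nef} and \ref{countable}, the following lemma finishes
the proof of Theorem~\ref{main}.

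\begin{lemma}\label{infinite}
Infinitely many curves $C\subset X$ satisfy $D\cdot C=0$.
\end{lemma}

\begin{proof}
Let $Z_n\subset S_n$ be an effective divisor in the class $M$ of
Lemma~\ref{count}. Then $D\cdot Z_n=\deg M|_{B'}=0$. As $D$ is nef, it has
degree zero on every component of $Z_n$. The divisor $Z_n$ is not a multiple of
$B'$, since its bidegree $(2n+1,2n-1)$ is not a multiple of $(2,2)$. So it has a
component $C_n\ne B'$. The curves $C_n$ are pairwise distinct, because the
fibers $S_n$ are distinct and meet only in $B'$.
\end{proof}

We turn to the additional statements from the introduction.

\begin{proof}[Proof of Proposition~\ref{multiples}]
Write $C_n\sim a\ell+b\ell'-\sum m_ie_i$ on $S_n$. Substitute \eqref{An} into
\eqref{relation} and compare coefficients, using \eqref{indep}. This gives
\[
2m_i=(a-b)n,\qquad a+b=2(a-b)n .
\]
Thus $a+b$ is even, and so is $a-b$. Since $0<a+b\le H\cdot Z_n=4n$, we must
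have $a-b=2$, $a+b=4n$ and $m_i=n$. In other words $C_n\sim M$. Now
$H\cdot C_n=4n$ and $E_i\cdot C_n=n$, so $C_n$ is numerically equivalent to
$nB'$ on $X$. On $S_n$ we have $C_n^2=-2$ and
$K_{S_n}\cdot C_n=-B'\cdot C_n=0$, so $C_n$ is smooth and rational by
adjunction.

If the union of the $C_n$ were not dense, some surface $T\subset\PP^3$, possibly
reducible, would contain every $\pi(C_n)$. For all large $n$ the quadric
$Q_{A_n}$ is not a component of $T$, and B\'ezout's theorem would give
$4n\le2\deg T$, which is absurd.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{ray}]
The set is infinite by Proposition~\ref{multiples}. It is countable by
Lemma~\ref{countable}, since $D\cdot B'=0$.
\end{proof}

\section{Remarks}

\subsection{Very general points}
The proof applies to the blow-up of $\PP^3$ at eight very general points, as
considered in \cite{LO}. Indeed, the tuples in a dense open set
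$U\subset(\PP^3)^8$ lie on a unique pencil of quadrics, with smooth base curve
$B$. Each nontrivial integral relation among $h,p_1,\ldots,p_8$ holds on a
closed subset of $U$. This subset is proper, as one sees by moving the points
along $B$. So \eqref{indep} holds outside a countable union of proper closed
subsets.

\subsection{Comparison with the Cremona construction}
The action of Cremona transformations on curve classes fixes the class of $B'$
(see \cite[\S2.3]{DM}). Consequently no $C_n$ has its class in the Weyl group
orbit of a line through two of the points. For $n=1$ this was observed by
Dumitrescu and Miranda \cite{DM}. The description of the $K_X$-trivial curves as
a single orbit in \cite[Remark 8]{LO} therefore leaves out infinitely many of
them. That remark plays no part in the proofs of \cite{LO}.

\begin{thebibliography}{9}

\bibitem{BG}
Erwan Brugall\'e and Penka Georgieva, \emph{Pencils of quadrics and
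Gromov--Witten--Welschinger invariants of $\mathbb CP^3$}, Math. Ann.
\textbf{365} (2016), 363--380. arXiv:1508.02560.

\bibitem{DM}
Olivia Dumitrescu and Rick Miranda, \emph{On $(i)$-curves in blowups of
$\PP^r$}, arXiv:2104.14141.

\bibitem{GHK}
Mark Gross, Paul Hacking and Sean Keel, \emph{Moduli of surfaces with an
anti-canonical cycle}, Compos. Math. \textbf{151} (2015), 265--291.

\bibitem{kollar}
J\'anos Koll\'ar, \emph{Examples of vanishing Gromov--Witten--Welschinger
invariants}, J. Math. Sci. Univ. Tokyo \textbf{22} (2015), 261--278.
arXiv:1401.2387.

\bibitem{LU}
Antonio Laface and Luca Ugaglia, \emph{Elementary $(-1)$-curves of $\PP^3$},
Comm. Algebra \textbf{35} (2007), 313--324.

\bibitem{LO}
John Lesieutre and John Christian Ottem, \emph{Curves disjoint from a nef
divisor}, Michigan Math. J. \textbf{65} (2016), 321--332. Our references and
comparisons are to the version of October 2014, arXiv:1410.4467.

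\bibitem{looijenga}
Eduard Looijenga, \emph{Rational surfaces with an anti-canonical cycle}, Ann. of
Math. \textbf{114} (1981), 267--322.

\bibitem{totaro}
Burt Totaro, \emph{Moving codimension-one subvarieties over finite fields},
Amer. J. Math. \textbf{131} (2009), 1815--1833.

\end{thebibliography}

\end{document}
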